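\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bM}{\bar{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Neumann problem with non-umbilic boundary]
{On the Neumann problem for fully nonlinear elliptic equations on Riemannian manifolds with non-umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient and second order estimates for concave fully nonlinear elliptic equations with Neumann boundary conditions on compact Riemannian manifolds. Umbilicity and conformal flatness are replaced by a condition on the principal curvatures which every strictly convex boundary satisfies. Necessary and sufficient conditions for solvability follow. In uniformly convex Euclidean domains we solve the Robin problem, without assuming a subsolution, for a class of operators which includes the standard algebraic ones.
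\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with interior $M$, smooth boundary $\partial M\neq\emptyset$ and interior unit normal $\nu$. Write $\lambda[A]$ for the eigenvalues of a symmetric $2$-tensor $A$. Given a smooth symmetric $2$-tensor $\chi$ and smooth functions $\psi(x)$, $\varphi(x,u)$, we study the problem
\begin{align}
f(\lambda[\nabla^2u+\chi])&=\psi &&\text{in }\bM,\label{eq}\\
\nabla_\nu u&=\varphi(x,u)&&\text{on }\partial M.\label{bc}
\end{align}
Here $f$ is a smooth symmetric function on an open convex symmetric cone $\Gamma\subsetneq\bR^n$ which contains the positive cone $\Gamma_n$. As in \cite{CNS} we require throughout that
\begin{equation}\label{str}
f_i:=\frac{\partial f}{\partial\lambda_i}>0,\qquad f\text{ is concave},\qquad
\sup_{\partial\Gamma}f<\min_{\bM}\psi\leq\max_{\bM}\psi<\sup_\Gamma f,
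\end{equation}
where $\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at points of $\partial\Gamma$. The last inequality is automatic when a solution exists. A function $u$ is \emph{admissible} if $\lambda[\nabla^2u+\chi]\in\Gamma$ in $\bM$.

The standard examples are $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$ on the G{\aa}rding cone $\Gamma_k$, and
\begin{equation}\label{psum}
f=\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})^{1/\binom np}
\end{equation}
on the cone where all the factors are positive.

In uniformly convex domains of $\bR^n$ the problem was solved by Lions--Trudinger--Urbas \cite{LTU} for $\sigma_n$, by Ma--Qiu \cite{MQ} for $\sigma_k$, and by Chen--Zhang \cite{CZ} for quotients. Lyu \cite{Ly} recently lowered the regularity required of the data for $\sigma_k$. General $f$ were considered in balls by Trudinger \cite{Tr} and in the plane by Urbas \cite{Ur}. Jiang--Trudinger \cite{JT1,JT2} treated oblique problems in $\bR^n$ under additional structure conditions on the operator; in particular they solved the Robin problem for $\sigma_k$ in strictly $(k-1)$-convex domains when $\varphi_u$ is large. For some operators built from sums of eigenvalues see \cite{De,HJ}. On manifolds, Guan--Xiang \cite{GX} obtained estimates for general $f$ when $\partial M$ is umbilic and $g$ is locally conformally flat near $\partial M$. Guo \cite{Guo} treated $\sigma_k$ when the sectional curvature is nonnegative and $\partial M$ is strictly convex.

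Our goal is to allow general $f$, general metrics and non-umbilic boundaries at the same time. We need two notions. Following Guan \cite{G} and Sz\'ekelyhidi \cite{Sz}, an admissible $v\in C^2(\bM)$ is called a \emph{$\cC$-subsolution} if
\begin{equation}\label{Csub}
\lim_{R\to\infty}f(\lambda[\nabla^2v+\chi]+Re_i)>\psi\quad\text{in }\bM,\quad1\leq i\leq n.
\end{equation}
For $\sigma_k^{1/k}$ and for \eqref{psum} every admissible function has this property. Next, let $\Gamma'$ be the set of $\mu\in\bR^{n-1}$ for which there are $\delta,R>0$ with
\begin{equation}\label{cone}
\sum_{i<n}f_i\mu_i+Rf_n\geq\delta\sum f_i\quad\text{in }\Gamma.
\end{equation}
This is an open convex symmetric cone containing the positive cone; a related cone is used in \cite{Yu}. If $\sum f_i\lambda_i\geq0$ in $\Gamma$, as in the examples, then $\Gamma'$ contains the projection of $\Gamma$ to $\bR^{n-1}$. The projection of $\Gamma_k$ is $\Gamma_{k-1}$.

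Let $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ be the principal curvatures of $\partial M$, positive for a Euclidean ball. Let $\kappa_{\min}$ be the least of them, and $\one=(1,\dots,1)$. We assume one of the following.
\begin{itemize}
\item[(A)] $\kappa+\kappa_{\min}\one\in\Gamma'$ on $\partial M$.
\item[(B)] $\kappa\in\Gamma'$ on $\partial M$, and for each $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{dich}
\min_if_i\geq c_\delta\sum f_i\quad\text{whenever }\lambda\in\Gamma,\ \min_i\lambda_i\leq-\delta|\lambda|.
\end{equation}
\end{itemize}
Condition (A) holds for every $f$ when $\partial M$ is strictly convex. It reduces to $\kappa\in\Gamma'$ when $\partial M$ is convex or umbilic. Inequality \eqref{dich} is vacuous for $\Gamma=\Gamma_n$. It holds for $\sigma_k$ (\cite{MQ}, \cite[Lemma 2.2]{Guo}) and for the quotients \cite[Section 2]{CZ}, but fails for \eqref{psum} when $1<p<n$.

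Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{str} and either {\rm(A)} or {\rm(B)}, and let $v$ be a $\cC$-subsolution. There is a constant $a_0$, independent of $\varphi$, with the following property. Let $u\in C^4(M)\cap C^3(\bM)$ be an admissible solution of \eqref{eq}--\eqref{bc}, and suppose that either
\begin{equation}\label{vi}
\nabla_\nu v\geq\varphi(x,u)+\epsilon_0\quad\text{on }\partial M
\end{equation}
for some $\epsilon_0>0$, or
\begin{equation}\label{vii}
\varphi_u(x,u)\geq a_0\big(1+\varphi(x,u)-\nabla_\nu v\big)\quad\text{on }\partial M.
\end{equation}
Then
\begin{equation}\label{est}
\max_{\bM}|\nabla u|+\max_{\bM}|\nabla^2u|\leq C,
\end{equation}
where $C$ depends only on $|u|_{C^0(\bM)}$, $(\bM,g)$, $f$, $\chi$, $\psi$, $\varphi$, $v$ and $\epsilon_0$.
\end{theorem}

\begin{remark}
Besides the function $v$ and \eqref{vi}, Theorem 1.4 of \cite{GX} assumes umbilicity, conformal flatness, $\sum f_i\lambda_i\geq0$, and a second subsolution vanishing on $\partial M$. None of these is needed here, and together they imply (A); see Remark~\ref{compare}. The growth condition on $\sum f_i\lambda_i$ in the gradient estimate \cite[Theorem 1.2]{GX} is not needed in Theorem~\ref{main} either.
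\end{remark}

\begin{remark}
For $\sigma_k$ the theorem applies when $\kappa\in\Gamma_{k-1}$. The estimate can fail at a boundary component with any prescribed constant $\kappa\notin\ol\Gamma_{k-1}$; see Remark~\ref{sharp}. The singular solutions in \cite[Example 5.1]{Ly} show that \eqref{vi} and \eqref{vii} cannot both be dropped.
\end{remark}

We turn to existence. A \emph{supersolution} is a function $\ol u\in C^\infty(\bM)$ such that $\nabla_\nu\ol u\leq\varphi(x,\ol u)$ on $\partial M$ and $f(\lambda[\nabla^2\ol u+\chi])\leq\psi$ wherever the left side is defined. If $\inf\varphi_u>0$, one may take any solution of $\Delta h+\tr\chi=0$ plus a large constant.

\begin{theorem}\label{robin}
Assume \eqref{str}, either {\rm(A)} or {\rm(B)}, and $\inf\varphi_u>0$. Then \eqref{eq}--\eqref{bc} has an admissible solution $u\in C^\infty(\bM)$ if and only if there exist an admissible $\ul u\in C^\infty(\bM)$ with $f(\lambda[\nabla^2\ul u+\chi])\geq\psi$, a supersolution $\ol u$, and a $\cC$-subsolution $v$ with $\nabla_\nu v>\varphi(x,\ol u)$ on $\partial M$. The solution is unique.
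\end{theorem}

\begin{theorem}\label{neumann}
Let $f$ be concave, homogeneous of degree one and zero on $\partial\Gamma$, with $f_i>0$ and $f(\lambda+Re_n)\to\infty$ as $R\to\infty$ for all $\lambda\in\Gamma$. Assume {\rm(A)} or {\rm(B)}, and let $\psi>0$ and $\varphi=\varphi(x)$. Then there are a constant $c$ and an admissible $u\in C^\infty(\bM)$ with
\[
f(\lambda[\nabla^2u+\chi])=e^c\psi\ \text{ in }\bM,\qquad\nabla_\nu u=\varphi\ \text{ on }\partial M
\]
if and only if some admissible $v\in C^\infty(\bM)$ satisfies $\nabla_\nu v=\varphi$ on $\partial M$.
\end{theorem}

For $\sigma_k$ this removes the sectional curvature assumption from \cite[Theorem 1.1]{Guo} and relaxes strict convexity to $\kappa\in\Gamma_{k-1}$.

In Euclidean space we can dispense with $v$ if the ellipticity degenerates at most polynomially. By this we mean that for each compact interval $I\subset(\sup_{\partial\Gamma}f,\sup_\Gamma f)$ there is $q>0$ with
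\begin{equation}\label{poly}
\min_if_i\geq(2+|\lambda|)^{-q}\sum f_i\quad\text{on }f^{-1}(I).
\end{equation}
This holds for every semialgebraic $f$, and so for all the examples above. Indeed, the maximum of $\sum f_i/\min f_i$ over the compact set $f^{-1}(I)\cap\{|\lambda|\leq r\}$ is then a semialgebraic function of $r$, and therefore has polynomial growth.

\begin{theorem}\label{euclid}
Let $M=\Omega\subset\bR^n$ be a smooth bounded domain with $\kappa\in\Gamma'$ on $\partial\Omega$. Assume \eqref{str}, \eqref{poly} and $\sum f_i\lambda_i\geq0$ in $\Gamma$. There is $\gamma_0=\gamma_0(\Omega,\Gamma')\geq0$ such that \eqref{eq}--\eqref{bc} has a unique admissible solution $u\in C^\infty(\ol\Omega)$ whenever $\inf\varphi_u>\gamma_0$. If $\Omega$ is convex, then $\gamma_0=0$.
\end{theorem}

Thus, for smooth data, the solvability of the Robin problem proved in \cite{MQ,CZ} and \cite[Theorem 4.2]{JT2} for particular operators extends to this whole class, including \eqref{psum} for all $p$. We do not know whether \eqref{poly} can be removed, or whether $\kappa\in\Gamma'$ alone suffices in Theorem~\ref{main}.

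The obstacle at a non-umbilic boundary is a term of the type $\sum f_i\lambda_i\kappa_i$ in the linearized equation for $\nabla_\nu u$. It has the same order as the derivatives one wants to bound. In the proof of Theorem~\ref{main} we maximize the Hessian relative to the metric $g+3\nu\otimes\nu$ instead of $g$. At a maximum in the normal direction, the tangential second derivatives are then at most a quarter of the normal one, and this gap controls the bad term. Theorem~\ref{euclid} rests on a different argument, which successively improves the H\"older exponent of the gradient.

Section~\ref{S2} bounds the gradient in terms of the second derivatives. Sections~\ref{S3} and~\ref{S4} give the converse bound and complete the proof of Theorem~\ref{main}. Theorems~\ref{robin} and~\ref{neumann} are proved in Section~\ref{S5}, and Theorem~\ref{euclid} in Section~\ref{S6}.

\section{Gradient estimates}\label{S2}

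Fix a smooth function $d\geq0$ with $|\nabla d|\leq1$ which equals the distance to $\partial M$ in a collar $\{d<\delta_0\}$. Extend $\nu$ by $\nu=\nabla d$, and extend $\varphi$ smoothly to $\bM\times\bR$. For an admissible solution $u$ put
\[
U=\nabla^2u+\chi,\qquad w=\nabla_\nu u-\varphi(x,u),\qquad P=1+\max_{\bM}|\nabla u|.
\]
Since $\Gamma\subset\Gamma_1$, we have $\tr U>0$. The function $F(U)=f(\lambda[U])$ is concave \cite{CNS}. We write
\[
F^{ij}=\frac{\partial F}{\partial U_{ij}}(U),\qquad L=F^{ij}\nabla_{ij},\qquad\cF=\sum f_i.
\]
An \emph{eigenframe} at a point is an orthonormal frame in which $U$ is diagonal with entries $\lambda_1\geq\dots\geq\lambda_n$. In it $F^{ij}=f_i\delta_{ij}$ and $f_1\leq\dots\leq f_n$. For a symmetric matrix $B$ with eigenvalues $\mu_1\geq\dots\geq\mu_n$ we have the trace inequality
\begin{equation}\label{trace}
F^{ij}B_{ij}\geq\sum f_i\mu_i.
\end{equation}
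Differentiating \eqref{eq} and commuting derivatives gives
\begin{equation}\label{Ldu}
F^{ij}\nabla_kU_{ij}=\nabla_k\psi,\qquad|L\nabla u|\leq C(1+P\cF).
\end{equation}

\begin{lemma}\label{asym}
For each $\epsilon>0$ there is $C_\epsilon$ such that
\[
1+\Big|\sum f_i\lambda_i\Big|\leq(\epsilon|\lambda|+C_\epsilon)\cF\quad\text{whenever }\min\psi\leq f(\lambda)\leq\max\psi.
\]
\end{lemma}

\begin{proof}
Choose $t_0,c>0$ with $f(t_0\one)\geq\max\psi+c$. By concavity,
\begin{equation}\label{upper}
c+\sum f_i\lambda_i\leq t_0\cF.
\end{equation}
So it suffices to prove $\sum f_i\lambda_i\geq-\epsilon|\lambda|\cF$ for large $|\lambda|$. Suppose this fails along a sequence $\lambda^j$ with $|\lambda^j|\to\infty$ and $\lambda^j/|\lambda^j|\to e$. For any fixed $\lambda\in\Gamma$, concavity gives $Df(\lambda)\cdot(\lambda^j-\lambda)\geq\min\psi-f(\lambda)$, and hence $Df(\lambda)\cdot e\geq0$. Taking $\lambda=\lambda^j$ in the last inequality, we find
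\[
Df(\lambda^j)\cdot\lambda^j\geq Df(\lambda^j)\cdot(\lambda^j-|\lambda^j|e)=o(|\lambda^j|)\cF,
\]
a contradiction.
\end{proof}

The next lemma is a form of the basic property of $\cC$-subsolutions \cite{G,Sz}.

\begin{lemma}\label{subsol}
If $v$ is a $\cC$-subsolution, there are $\theta,R_0>0$, independent of $u$ and $\varphi$, such that $L(v-u)\geq\theta(1+\cF)-R_0f_1$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda[\nabla^2v+\chi]$, in decreasing order. By compactness there are $\theta,R_0>0$ with $\mu-\theta\one\in\Gamma$ and $f(\mu-\theta\one+R_0e_1)\geq\psi+\theta$ in $\bM$. Concavity gives $\sum f_i(\mu_i-\theta-\lambda_i)+R_0f_1\geq\theta$. Now apply \eqref{trace}.
\end{proof}

\begin{proposition}\label{grad}
Under \eqref{str} alone, there is $C$ depending on $|u|_{C^0(\bM)}$ and the data such that
\[
P^2\leq C+C\max_{\bM}\frac{1+|\sum f_i\lambda_i|}{\cF}.
\]
In particular, $P^2\leq\epsilon\max_{\bM}|\nabla^2u|+C_\epsilon$ for every $\epsilon>0$.
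\end{proposition}

\begin{proof}
We use a variant of the test function in \cite[Section 2]{GX}. Let
\[
X=\nabla u-\varphi(x,u)\nabla d,\qquad\phi=1+\max u-u+e^{-\Lambda d},
\]
and let $\mu=\max|X|^2/\phi$ be attained at $x_0$. We may assume that $P$ is large. Then $|X(x_0)|$ is comparable to $P$ and $\mu$ to $P^2$, uniformly in $\Lambda>0$.

If $x_0\in\partial M$, then $X$ is tangential there, and differentiating \eqref{bc} gives $g(X,\nabla_\nu X)=\nabla^2u(X,\nu)=O(P^2)$. Hence
\[
\nabla_\nu\log(|X|^2/\phi)\geq-C+(\Lambda+\varphi)/\phi.
\]
Fix $\Lambda$ so that the right side is positive. Then $x_0\in M$, and at $x_0$
\[
\nabla|X|^2=\mu\nabla\phi,\qquad L|X|^2\leq\mu L\phi.
\]
In an eigenframe $\nabla_iX=\lambda_ie_i+O(P)$, and $\nabla\phi=-X+O(1)$. Pairing the first relation with $X$ gives $2U(X,X)=-\mu|X|^2+O(P^3)$, so $\lambda_n\leq-P^2/C$. Put $S=1+|\sum f_i\lambda_i|$. By \eqref{Ldu},
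\[
|LX|\leq C(S+P^2\cF),\qquad|L\phi|\leq C(S+\cF).
\]
Since $f_n\geq\cF/n$, the second relation yields
\[
P^4\cF/C\leq2f_n|\nabla_nX|^2\leq2|X||LX|+\mu L\phi\leq C(P^2S+P^3\cF).
\]
This proves the first assertion. The second follows from Lemma~\ref{asym}.
\end{proof}

\section{Global estimates for second order derivatives}\label{S3}

By Proposition~\ref{grad}, Theorem~\ref{main} follows from the estimate
\begin{equation}\label{quad}
\max_{\bM}|\nabla^2u|\leq CP^2.
\end{equation}
The constant $a_0\geq1$ will depend only on $(\bM,g)$ and on $\theta$ in Lemma~\ref{subsol}. Under either \eqref{vi} or \eqref{vii} we can fix a controlled constant $a\geq a_0$ with
\begin{equation}\label{aa}
\varphi_u+a\nabla_\nu(v-u)\geq a_0\quad\text{on }\partial M.
\end{equation}
In this section and the next, $C_0$ denotes constants depending only on $(\bM,g)$. Constants $C$, and those implicit in $O(\cdot)$, may also depend on $a$, $|u|_{C^0}$ and the data. They do not depend on $P$ or on the parameters $\epsilon$, $N$ below.

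We first remove the mixed derivatives on the boundary, as in \cite{LTU}. The one-form
\[
\ell(X)=U(X,\nu)-\nabla_Xw=\chi(X,\nu)+\nabla_X(\varphi(x,u))-\nabla^2d(X,\nabla u)
\]
is affine in $\nabla u$, with coefficients smooth in $(x,u)$. Define symmetric tensors by
\[
V(\xi,\xi)=2g(\xi,\nu)\,\ell(\xi-g(\xi,\nu)\nu),\qquad W=U-V,\qquad G=g+3\nu\otimes\nu.
\]
Then $g\leq G\leq4g$ and $|V|\leq CP$. Since $w=0$ on $\partial M$, for $\tau$ tangent to $\partial M$ we have
\begin{equation}\label{block}
W(\tau,\nu)=0,\qquad W(\tau,\tau)=U(\tau,\tau),\qquad W(\nu,\nu)=U(\nu,\nu).
\end{equation}
For $\epsilon\in(0,1)$ and $s=\pm1$ let
\[
\eta=a(v-u)+\epsilon\rho,\qquad\rho=\frac{|\nabla u|^2}{P^2}+\frac{3sw}{P},
\]
so that $|\eta|\leq C$. Consider
\[
m=\max\{e^\eta W(\xi,\xi):\ x\in\bM,\ \xi\in T_x\bM,\ G(\xi,\xi)=1,\ s=\pm1\}.
\]
Let the maximum be attained at $(x_0,\xi,s)$, and put $A=W(\xi,\xi)$. Since $\tr U>0$, a bound $A\leq NP^2$ implies \eqref{quad}. We therefore suppose that
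\begin{equation}\label{large}
A\geq NP^2,
\end{equation}
and derive a contradiction by choosing first $\epsilon$ small and then $N$ large.

The tensor $\Theta=W-me^{-\eta}G$ is nonpositive on $\bM$. At $x_0$ it equals $W-AG$, and $\Theta(\xi,\cdot)=0$. For large $N$ it follows that
\begin{equation}\label{size}
\lambda_1\geq A/2,\qquad|U|+|\nabla^2u|\leq C_0A\quad\text{at }x_0.
\end{equation}
There are two cases: (\textbf{a}) $x_0\in M$, treated here, and (\textbf{b}) $x_0\in\partial M$, treated in Section~\ref{S4}.

Assume $x_0\in M$ and take an eigenframe at $x_0$. Put
\[
b=a\nabla(v-u),\qquad\cB=\sum f_ib_i^2,\qquad\cE=\sum f_i\Big(1+\frac{\lambda_i^2}{P^2}\Big).
\]
Then $\sum f_i|\lambda_i|\leq P\cE$ and $\sum f_i(\nabla_iu)^2\leq C(\cB+\cF)$. From \eqref{Ldu} we obtain
\begin{equation}\label{basic}
\begin{aligned}
L|\nabla u|^2&\geq\sum f_i\lambda_i^2-CP-CP^2\cF,\\
|Lw|&\leq C\Big(1+P\cF+\sum f_i|\lambda_i|+\cB\Big),\\
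|LV|&\leq C+CP\Big(\cF+\sum f_i|\lambda_i|+\cB\Big),
\end{aligned}
\end{equation}
and also $|\nabla_iV|\leq C(P^2+|\lambda_i|)$ and $|\nabla_i\rho|\leq C(1+|\lambda_i|/P)$. Hence $L\rho\geq\frac12\cE-C(1+\cF+\cB)$. By \eqref{size}, $f_1\leq4\cE/N$. So Lemma~\ref{subsol} gives
\begin{equation}\label{Leta}
L\eta\geq a\theta(1+\cF)+\Big(\frac\epsilon2-\frac CN\Big)\cE-C\epsilon(1+\cF+\cB).
\end{equation}
Writing $\eta_i=\nabla_i\eta$, we also have
\begin{equation}\label{etab}
\sum f_i(\eta_i-b_i)^2\leq C\epsilon^2\cE.
\end{equation}

The vector $\xi$ need not be close to an eigenvector of $U$, so the usual treatment of the third order terms does not apply. Instead we vary $\xi$ by an infinitesimal rotation. Rotations were used for degenerate Dirichlet problems by Krylov \cite{Kr} and Ivochkina--Trudinger--Wang \cite{ITW}; ours is adapted to $G$ and $\eta$.

Let $\zeta$ be the vector with $g(\zeta,\cdot)=G(\xi,\cdot)$. Then $1\leq|\zeta|\leq2$ and $G^{-1}(\zeta,\zeta)=1$. The eigenvalues of $G$ lie in $[1,4]$, so $G+4G^{-1}\leq5g$, and we get the Kantorovich inequality
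\begin{equation}\label{kant}
G(\zeta,\zeta)\leq5|\zeta|^2-4\leq\tfrac{25}{16}|\zeta|^4.
\end{equation}
Define a skew-symmetric map $Q$ of $T_{x_0}M$ by
\[
Qe_i=Y_i:=c\,(b_i\zeta-\zeta_ib),\qquad c=\frac{2}{3|\zeta|^2}.
\]
The relation $\Theta(\xi,\cdot)=0$ reads $A\zeta_i=\lambda_i\xi_i+O(P)$, whence $\sum f_i\zeta_i^2\leq CP^2A^{-2}\cE$. As $|b|\leq CP$, \eqref{large} gives
\begin{equation}\label{Y}
\sum f_i|Y_i-cb_i\zeta|^2\leq\frac CN\cE,\qquad\sum f_i|Y_i|^2\leq C(\cB+\cE),\qquad|Y_i|\leq CP.
\end{equation}
For a symmetric tensor $T$ put, at $x_0$,
\[
\cD(T)=\sum f_i\big[(\nabla_{ii}T)(\xi,\xi)+4(\nabla_iT)(\xi,Y_i)+2T(Y_i,Y_i)\big].
\]
The $i$-th bracket is the second derivative of $T(\xi+tY_i,\xi+tY_i)$ along the geodesic with velocity $e_i$, where $\xi$ and $Y_i$ are extended by parallel transport. Therefore
\begin{equation}\label{DT}
\cD(U)-\cD(V)-\cD(me^{-\eta}G)=\cD(\Theta)\leq0.
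\end{equation}

Let $U(t)$ be the matrix of $U$ in a parallel frame along the geodesic with velocity $\xi$. Along this geodesic $F(e^{-tQ}U(t)e^{tQ})=\psi$. Differentiating twice, and using concavity and $U(Q^2e_i,e_i)=-\lambda_i|Y_i|^2$, we get
\[
\sum f_i\big[\nabla_{\xi\xi}U_{ii}+4(\nabla_\xi U)(e_i,Y_i)+2U(Y_i,Y_i)-2\lambda_i|Y_i|^2\big]\geq\nabla_{\xi\xi}\psi.
\]
The commutation formulas and \eqref{size} give
\begin{align*}
|(\nabla_{ii}U)(\xi,\xi)-\nabla_{\xi\xi}U_{ii}|&\leq C_0A+CP,\\
|(\nabla_iU)(\xi,Y_i)-(\nabla_\xi U)(e_i,Y_i)|&\leq CP|Y_i|.
\end{align*}
By \eqref{Y} and the Cauchy--Schwarz inequality,
\[
\sum f_i|\lambda_i||Y_i|^2\leq CP\sum f_i|\lambda_i||Y_i|\leq CP^2(\cE+\cB).
\]
Likewise \eqref{basic} and \eqref{Y} give $|\cD(V)|\leq CP^2(1+\cE+\cB)$. Consequently
\begin{equation}\label{DW}
\frac{\cD(U)-\cD(V)}A\geq-C_0\cF-\frac CN(1+\cE+\cB).
\end{equation}

Since $me^{-\eta}=A$ at $x_0$,
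\begin{align*}
\frac{\cD(me^{-\eta}G)}A\leq{}&-L\eta+\sum f_i\big[\eta_i^2-4\eta_i\,g(\zeta,Y_i)+2G(Y_i,Y_i)\big]\\
&+C_0\sum f_i(1+|\eta_i|+|Y_i|).
\end{align*}
The bracket is a quadratic form in $(\eta_i,Y_i)$ with coefficients bounded by $C_0$. By \eqref{kant}, its value at $(b_i,cb_i\zeta)$ is at most
\[
\Big(1-\frac83+\frac{25}{18}\Big)b_i^2=-\frac5{18}b_i^2.
\]
Thus \eqref{etab}, \eqref{Y} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{DG}
\frac{\cD(me^{-\eta}G)}A\leq-L\eta-\frac18\cB+C_0\cF+C\Big(\epsilon^2+\frac1N\Big)\cE.
\end{equation}
Combining \eqref{Leta} and \eqref{DT}--\eqref{DG}, we arrive at
\begin{align*}
0\geq{}&\Big(a\theta-C_0-C\epsilon-\frac CN\Big)(1+\cF)+\Big(\frac18-C\epsilon-\frac CN\Big)\cB\\
&+\Big(\frac\epsilon2-C\epsilon^2-\frac CN\Big)\cE.
\end{align*}
We require $a_0\theta\geq C_0+1$. For $\epsilon$ small and then $N$ large all three coefficients are positive, which rules out case (\textbf{a}).

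\section{Second derivative estimates on the boundary}\label{S4}

We now consider case (\textbf{b}). Take an orthonormal frame at $x_0$ with $e_n=\nu$, and let Greek indices run from $1$ to $n-1$. Put $K=-\nabla^2d$. Then $K\nu=0$, and $(K_{\alpha\beta})$ has eigenvalues $\kappa$.

Since $w=0$ on $\partial M$, we have $\nabla_\alpha w=0$ and $\nabla_{\alpha\beta}w=-K_{\alpha\beta}\nabla_nw$. Also $\nabla_nw=U_{nn}+O(P)$. Expanding the derivatives of $w$ and commuting, we obtain
\begin{gather}
U_{\alpha n}=O(P),\label{mixed}\\
\nabla_nU_{\alpha\beta}=\varphi_uU_{\alpha\beta}+(KU+UK)_{\alpha\beta}-K_{\alpha\beta}U_{nn}+O(P^2).\label{third}
\end{gather}
As $w(x_0)=0$, the maximum $m$ is attained at $(x_0,\xi)$ for both values of $s$. Choose $s$ with $sU_{nn}=|U_{nn}|$. By \eqref{mixed},
\begin{equation}\label{etan}
\nabla_n\eta\geq a\nabla_n(v-u)+\epsilon\Big(\frac{|U_{nn}|}P-C\Big).
\end{equation}
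By \eqref{block}, $\Theta$ is block diagonal at $x_0$. Hence $(U_{\alpha\beta})\leq A(\delta_{\alpha\beta})$ and $U_{nn}\leq4A$, and one of the following two cases occurs.

\medskip
Case (\textbf{i}): $U(\tau,\tau)=A$ for a unit tangent vector $\tau$. Since $\nabla_\nu\nu=0$ in the collar, $\nabla_nG=0$ and $(\nabla_nV)(\tau,\tau)=0$. By \eqref{size}, \eqref{third} and \eqref{etan},
\[
0\geq\frac{(\nabla_n\Theta)(\tau,\tau)}A\geq\varphi_u+a\nabla_n(v-u)-C_0-C\epsilon-\frac CN.
\]
We require $a_0\geq C_0+1$. This then contradicts \eqref{aa}.

\medskip
Case (\textbf{ii}): $U_{nn}=4A$. We use the equation differentiated in the normal direction at $x_0$, as is done for umbilic boundaries in \cite{Ch,JLL}. Below, $o(1)$ denotes quantities tending to zero uniformly as $N\to\infty$. By Lemma~\ref{asym} and \eqref{size},
\begin{equation}\label{small}
1+\Big|\sum f_i\lambda_i\Big|=o(1)A\cF.
\end{equation}

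In the collar $\Theta(\nu,\nu)=U(\nu,\nu)-4me^{-\eta}$, and this function has a maximum at $x_0$. Its normal derivative is nonpositive and $|\nabla_n(v-u)|\leq C$. So for large $N$, \eqref{etan} gives
\begin{equation}\label{nnn}
\nabla_nU_{nn}\leq-4A\nabla_n\eta\leq-\epsilon NA.
\end{equation}
Its tangential derivatives vanish, so $\nabla_\alpha U_{nn}=-4A\nabla_\alpha\eta+O(P)$ by \eqref{mixed}. Commuting derivatives,
\[
|\nabla_nU_{\alpha n}|\leq CA(P+\epsilon A/P).
\]
The matrices $(F^{ij})$ and $U$ commute, and therefore
\[
(U_{nn}\delta_{\alpha\beta}-U_{\alpha\beta})F^{\beta n}=U_{\alpha n}F^{nn}-F^{\alpha\beta}U_{\beta n}=O(P\cF).
\]
The matrix in parentheses is at least $3A(\delta_{\alpha\beta})$. Thus $|F^{\alpha n}|\leq CP\cF/A$, and
\begin{equation}\label{cross}
|F^{\alpha n}\nabla_nU_{\alpha n}|\leq(C\epsilon+o(1))A\cF.
\end{equation}
Moreover, by \eqref{mixed} and \eqref{small},
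\begin{equation}\label{tantr}
F^{\alpha\beta}U_{\alpha\beta}=-4AF^{nn}+o(1)A\cF.
\end{equation}
Put $Z=A^{-1}F^{ij}K_{ik}U_{kj}$. Inserting \eqref{third} and \eqref{small}--\eqref{tantr} into $F^{ij}\nabla_nU_{ij}=\nabla_n\psi$, and dividing by $A$, we get
\begin{equation}\label{key}
(\epsilon N-C)F^{nn}+4F^{ij}K_{ij}-2Z\leq(C\epsilon+o(1))\cF.
\end{equation}

Suppose (A) holds. Let $\Pi=g-\nu\otimes\nu$ and $K'=K-\kappa_{\min}\Pi\geq0$. By interlacing, $\lambda_i\leq A$ for $i\geq2$, while $f_1\lambda_1\leq C_0AF^{nn}$. Computing in an eigenframe $\hat e_1,\dots,\hat e_n$, we find
\[
F^{ij}K'_{ik}U_{kj}=\sum f_i\lambda_iK'(\hat e_i,\hat e_i)\leq AF^{ij}K'_{ij}+CAF^{nn}.
\]
With \eqref{mixed} and \eqref{tantr} this gives $Z\leq F^{ij}K'_{ij}+CF^{nn}+o(1)\cF$. Now $4K-2K'=2(K+\kappa_{\min}\Pi)$. By (A), \eqref{trace} and the compactness of $\partial M$, there are uniform $\delta,R>0$ with
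\[
F^{ij}(K+\kappa_{\min}\Pi)_{ij}\geq\delta\cF-RF^{nn}.
\]

Suppose instead that (B) holds. Then $F^{ij}K_{ij}\geq\delta\cF-RF^{nn}$ in the same way. If $\lambda_n\geq-\epsilon|\lambda|$, then $\sum f_i|\lambda_i|\leq\sum f_i\lambda_i+2\epsilon|\lambda|\cF$. Otherwise $\cF\leq C_\epsilon F^{nn}$ by \eqref{dich}. In both situations $|Z|\leq(C\epsilon+o(1))\cF+C_\epsilon F^{nn}$.

Under either hypothesis, \eqref{key} therefore gives
\[
(\epsilon N-C_\epsilon)F^{nn}+(2\delta-C\epsilon-o(1))\cF\leq0,
\]
with $C_\epsilon$ independent of $N$. This is impossible for $\epsilon$ small and $N$ large. Hence \eqref{quad} holds, and Theorem~\ref{main} is proved.

\begin{remark}\label{compare}
We check that the hypotheses of \cite[Theorem 1.4]{GX} imply ours. There $\mu=\lambda[\nabla^2v+\chi]$ is required to make the set
\[
S_\mu=\{\lambda:\ f(\lambda)=\sigma,\ Df(\lambda)\cdot(\mu-\lambda)\leq0\},\qquad\sigma=\psi(x),
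\]
compact. This implies \eqref{Csub}, since otherwise $S_\mu$ would contain points $\mu+Re_i+t_R\one$, $t_R\geq0$, for all $R>0$.

It is also assumed there that $\sum f_i\lambda_i\geq0$ on $\{f=\sigma\}$, and that there is $\ul u$ vanishing on $\partial M$ such that $\mu=\lambda[\nabla^2\ul u]$ has $f(\mu)\geq\sigma$ and $S_\mu$ compact. By the first condition, every supporting half-space of $\{f\geq\sigma\}$ is preserved by dilations with factor $t\geq1$, and so is the set itself. Concavity then gives $Df\cdot\mu'\geq0$ in $\Gamma$ whenever $f(\mu')\geq\sigma$. If $f(t\mu)=\sigma$ for all $t\geq1$, this ray would lie in $S_\mu$. So $f(t(\mu-\delta\one))\geq\sigma$ for some $t,\delta>0$, and $Df\cdot\mu\geq\delta\sum f_i$ in $\Gamma$. By \eqref{trace}, the same inequality holds for the diagonal of $\nabla^2\ul u$ in any orthonormal frame. In a principal frame on $\partial M$ this diagonal is $(-\nabla_\nu\ul u\,\kappa,\nabla_{\nu\nu}\ul u)$, and $\nabla_\nu\ul u<0$ by the Hopf lemma. Thus $\kappa\in\Gamma'$, which is (A) when $\partial M$ is umbilic.
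\end{remark}

\begin{remark}\label{sharp}
Let $2\leq k\leq n$ and $\kappa\in\bR^{n-1}\setminus\ol\Gamma_{k-1}$. Choose $s_0>0$ with $\mu=\one+2s_0\kappa\in\partial\Gamma_{k-1}$. On $\mathbb T^{n-1}\times[0,l]$ take $g=dt^2+\sum e^{-2\kappa_it}dx_i^2$, and let $\chi=\operatorname{diag}(\mu,0)$ in the associated orthonormal frame. For $u=u(t)$ with $0<u'<2s_0$, the equation $\sigma_k(\lambda[U])=c$ becomes
\[
u''=H_c(u'),\qquad H_c(s)=\frac{c-\sigma_k(\mu-s\kappa)}{\sigma_{k-1}(\mu-s\kappa)},
\]
and its solutions are admissible if $c>0$. Fix $c>c'>\max_{[0,2s_0]}|\sigma_k(\mu-s\kappa)|$ and $l=\int_0^{s_0}ds/H_c$. The solutions with $u(0)=0$ and $u'(0)\downarrow0$ are bounded in $C^1$ and have $u'(l)\to s_0$, but $u''(0)\to\infty$. Since $0<H_{c'}<H_c$, there is a solution of $v''=H_{c'}(v')$ with $0<v'(0)<v'(l)<s_0$. It is a $\cC$-subsolution satisfying \eqref{vi} uniformly. So \eqref{est} fails at $\{t=0\}$, whose principal curvatures are $\kappa$.
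\end{remark}

\section{Existence of solutions}\label{S5}

We use the continuity method. Suppose the admissible solutions along a smooth path of problems satisfying \eqref{str} are bounded in $C^2(\bM)$. Then $\lambda[U]$ stays in a compact subset of $\Gamma$, so the equations are uniformly elliptic and concave. For such equations with oblique boundary conditions, the estimate of Lieberman--Trudinger \cite{LT} bounds the $C^{2,\alpha}(\bM)$ norm for some $\alpha>0$. Schauder theory then bounds all derivatives, which gives closedness. If $\varphi_u>0$, the linearized problem is invertible, which gives openness.

We also need a comparison principle. Let $u_1$ be admissible, and suppose that $F(\nabla^2u_2+\chi)\leq F(\nabla^2u_1+\chi)$ wherever the left side is defined. Near an interior maximum point of $u_1-u_2$ the function $u_2$ is admissible, and the strong maximum principle applies. Hence
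\begin{equation}\label{comp}
\max_{\bM}(u_1-u_2)\text{ is attained at a point of $\partial M$, where }\nabla_\nu u_1\leq\nabla_\nu u_2.
\end{equation}
In particular, solutions are unique when $\varphi_u>0$.

\begin{proof}[Proof of Theorem~\ref{robin}]
If $u$ is a solution, take $\ul u=\ol u=u$ and $v=u+\epsilon d$ with $\epsilon>0$ small. For the converse we use two paths. Put
\[
\psi_t=(1-t)F(\nabla^2\ul u+\chi)+t\psi,
\]
and let $h_t$ solve $\Delta h_t+\tr\chi=0$ with $h_t=(1-t)\ul u+t\ol u$ on $\partial M$. For $\Lambda>0$ the first path is
\[
F(U)=\psi_t,\qquad\nabla_\nu u=\Lambda(u-h_t)+(1-t)\nabla_\nu\ul u+t\varphi(x,\ol u).
\]
At $t=0$ it is solved by $\ul u$. Since $\psi_t\leq\psi_0$, the function $\ul u$ is a $\cC$-subsolution for all $t$, with the same constants in Lemma~\ref{subsol}. Applying \eqref{comp} to $u-h_t$ gives $\Lambda\max(u-h_t)\leq C$. So $\nabla_\nu u\leq C$ on $\partial M$, with $C$ independent of $\Lambda$ and $t$. We may therefore fix $\Lambda$ so large that \eqref{vii} holds along the path, with $\ul u$ in place of $v$. Applying \eqref{comp} to $\ul u-u$ bounds $u$ from below. By Theorem~\ref{main} the problem is solvable at $t=1$.

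Its solution is the starting point of the second path,
\[
F(U)=\psi,\qquad\nabla_\nu u=t\varphi(x,u)+(1-t)\big(\varphi(x,\ol u)+\Lambda(u-\ol u)\big).
\]
Here $\ol u$ is a supersolution for all $t$, and \eqref{comp} gives $\ul u-C\leq u\leq\ol u$. It follows that $\nabla_\nu u\leq\varphi(x,\ol u)$, so \eqref{vi} holds uniformly. Theorem~\ref{main} applies again, and $t=1$ gives the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neumann}]
Necessity is clear. Given $v$, put $\psi_t=(1-t)F(\nabla^2v+\chi)+t\psi$, and seek $(u,c)$ with
\[
F(U)=e^c\psi_t,\qquad\nabla_\nu u=\varphi,\qquad\int_M(u-v)=0.
\]
At $t=0$ we have the solution $(v,0)$. The linearization in $(u,c)$ is Fredholm of index zero. It is injective by the strong maximum principle and the Hopf lemma, and this gives openness.

Fix $\epsilon>0$ so that $v_\pm=v\pm\epsilon d$ are admissible. By the boundary condition, the minimum of $u-v_+$ and the maximum of $u-v_-$ are attained in the interior. Comparing Hessians there gives $|c|\leq C$.

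We now use Guo's oscillation estimate \cite[Theorem 3.1]{Guo}: if $v$ is a $\cC$-subsolution for a right side $\Psi$, then the admissible functions $u$ with $F(U)\leq\Psi$ and $\nabla_\nu(u-v)=0$ have uniformly bounded oscillation. Under our assumptions every admissible function is a $\cC$-subsolution for every constant $\Psi$, so $|u|\leq C$. Theorem~\ref{main}, applied with $v_+$, gives the $C^2$ bound and hence closedness.
\end{proof}

\section{Estimates in Euclidean domains}\label{S6}

In this section we prove Theorem~\ref{euclid}. Extend $d$ smoothly across $\partial\Omega$ as the signed distance, and keep the notation $\nu=Dd$, $K=-D^2d$.

Let $\gamma_0$ be the infimum of those $\gamma>0$ with the following property: at each point of $\partial\Omega$, and for each tangent vector $\tau$ with $|\tau|\leq1$,
\begin{equation}\label{gam}
\beta:=K(\tau,\tau)+\frac\gamma2>0,\qquad\lambda\big[(\beta K-K\tau\otimes K\tau)|_{T\partial\Omega}\big]\in\Gamma'.
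\end{equation}
By \eqref{cone} and \eqref{trace}, the matrices with eigenvalues in $\Gamma'$ form an open convex cone, stable under addition of nonnegative matrices. Since $\kappa\in\Gamma'$, \eqref{gam} holds for large $\gamma$ and persists when $\gamma$ increases. If $\Omega$ is convex, then $K(\tau,\tau)K\geq K\tau\otimes K\tau$, so $\gamma_0=0$.

Put $\gamma=\inf\varphi_u>\gamma_0$. After decreasing $\delta_0$, we find $R,c>0$ such that
\begin{gather}
\beta\geq1/R,\qquad F^{ij}(\beta K-K\tau\otimes K\tau+R\nu\otimes\nu)_{ij}\geq0,\label{gam2}\\
F^{ij}D_{ij}(d-Rd^2)\leq-c\cF,\qquad2R\delta_0\leq1.\label{barrier}
\end{gather}
These hold on $\{|d|\leq\delta_0\}$, for all unit vectors $\tau\in\bR^n$, and with $F^{ij}$ evaluated at any matrix with eigenvalues in $\Gamma$.

Let $\ul u$ be a multiple of $|x|^2$ so large that $F(D^2\ul u+\chi)\geq\psi$. We use the path
\begin{align*}
F(U)&=(1-t)F(D^2\ul u+\chi)+t\psi,\\
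D_\nu u&=\varphi(x,u)+(1-t)(D_\nu\ul u-\varphi(x,\ul u)).
\end{align*}
Applying \eqref{comp} to $\ul u-u$ and to $u-h$, where $\Delta h+\tr\chi=0$, gives $|u|\leq C$. By \eqref{upper} and $\sum f_i\lambda_i\geq0$, we have $\cF\geq1/C$ and $|\sum f_i\lambda_i|\leq C\cF$. So Proposition~\ref{grad} gives $|Du|\leq C$. It remains to bound $D^2u$. We again denote the data by $\psi$, $\varphi$; all constants are uniform along the path. The estimates \eqref{basic} now read
\begin{equation}\label{basic2}
|Lw|+|LV|\leq C\sum f_i(1+|\lambda_i|),\qquad L|Du-p_0|^2\geq\sum f_i\lambda_i^2-C\cF
\end{equation}
for any bounded constant vector $p_0$.

The following two lemmas feed into each other. The first uses a barrier of the kind found in \cite{JT1}.

\begin{lemma}\label{stepA}
Let $0\leq\alpha<1$. If $|Du(x)-Du(y)|\leq C|x-y|^\alpha$ in $\ol\Omega$, then $|w|\leq C'd^{(1+\alpha)/2}$ in the collar.
\end{lemma}

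\begin{proof}
Fix $x_0\in\partial\Omega$ and $0<t<\min(\delta_0,1)$, and put $T=t^{(\alpha-1)/2}\geq1$. Then $|Du-Du(x_0)|^2\leq CT^2(|x-x_0|^2+t)$. Consider
\[
\Psi=\pm w+T^{-1}|Du-Du(x_0)|^2-C_1T(|x-x_0|^2+t)-C_2T(d-Rd^2).
\]
For $C_1$ large, $\Psi\leq0$ on $\partial\Omega$. For $C_2$ large, $\Psi\leq0$ on $\{d=\delta_0\}$ and, by \eqref{barrier} and \eqref{basic2},
\[
L\Psi\geq\sum f_i\big(T^{-1}\lambda_i^2-C|\lambda_i|\big)+(cC_2-2C_1-C)T\cF\geq0.
\]
Hence $\Psi\leq0$ in the collar. At $x_0+t\nu(x_0)$ this gives $|w|\leq C'Tt$.
\end{proof}

The second lemma uses the three-point method of Ishii--Lions \cite{IL}. Near the boundary we move the three points in rotated directions, so that their distances to $\partial\Omega$ change at the same rate.

\begin{lemma}\label{stepB}
Let $0<\alpha<\alpha'<1$. If $|w|\leq Cd^{\alpha'}$ in the collar, then $|u|_{C^{1,\alpha}(\ol\Omega)}\leq C'$.
\end{lemma}

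\begin{proof}
Put $p=1+\alpha$ and $p'=1+\alpha'$, and let $P$ now be a Lipschitz constant for $u$ on $\ol\Omega$. For $x,y,z\in\ol\Omega$ write
\begin{gather*}
m=\frac{x+y}2,\quad\xi=x-y,\quad r=|\xi|,\quad\tau=\frac\xi r,\quad\zeta=x+y-2z,\\
s_1=d(x)-d(y),\qquad s_2=d(x)+d(y)-2d(z).
\end{gather*}
Unless another point is indicated, $K$, $\nu$ and $\beta=K(\tau,\tau)+\gamma/2$ are evaluated at $m$. In this proof $C_0$ depends only on $\Omega$, $\gamma$, $R$ and $\delta_0$.

Let $\epsilon>0$ and then $\delta>0$ be small, depending only on $C_0$ and $p$. Put $h(t)=\delta(1-e^{-t/\delta})$. Let $\vartheta\geq0$ be smooth, compactly supported in $\{|d|<\delta^2\}$, and equal to $1$ near $\partial\Omega$. We consider only triples with $r\leq r_0$, where $r_0$ is so small that $d(m)\geq-C_0r^2>-\delta^2$. Define
\begin{align*}
\omega&=1-\epsilon|m|^2+p\,h(d(m))\beta,\qquad H=r^p\omega,\\
S&=(P+1)(r^4+|\zeta|^2)^{1/2}+A\,\vartheta(m)\big(|s_2|+r|s_1|+|s_1|^{p'}\big),\\
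\Phi&=u(x)+u(y)-2u(z)-\Lambda H-S,
\end{align*}
with $H=0$ when $r=0$. Note that $\frac12\leq\omega\leq1+C_0\delta$. We claim that $\Phi\leq0$ if first $A$ and then $\Lambda$ are chosen large.

Suppose that $\Phi$ has a positive maximum at $(x,y,z)$. Since $u(x)+u(y)-2u(z)\leq P(r+|\zeta|)$,
\begin{equation}\label{loc}
\Lambda H+|\zeta|<Pr.
\end{equation}
Thus $r>0$ and $r=o(1)$, where $o(1)$ now refers to $\Lambda\to\infty$. Let $z^*$ be the point of $\ol\Omega$ nearest to $m$, so that $|z^*-m|\leq C_0r^2$. The inequality $\Phi(x,y,z)\geq\Phi(x,y,z^*)$ gives
\begin{equation}\label{zeta}
|\zeta|\leq C(1+A)r^2.
\end{equation}
Once $A$ is fixed, it follows that $\phi(x)+\phi(y)-2\phi(z)=O(r^2)$ for any $\phi$ with controlled $C^2$ norm. Dots will denote derivatives at $t=0$ along variations of the triple.

\medskip
\emph{Step 1: none of the three points lies on $\partial\Omega$.} Suppose one does. Then all three are close to $\partial\Omega$, and $\vartheta=1$ near $m$.

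If $s_2\neq0$, we can move $z$ within $\ol\Omega$ along its normal line at unit speed, so that $|s_2|$ decreases at rate $2$. This increases $\Phi$ when $A>2P+1$. Hence $s_2=0$.

If $s_1\neq0$, we may assume $s_1>0$ by symmetry. Then $d(y)=0$ and $d(x)=2d(z)=s_1$. Keep $y$ fixed and move $x$, $z$ along their normal lines with $\dot x=-\nu(x)$, $\dot z=-\nu(z)/2$. Then $s_2$ remains zero, $\dot s_1=-1$, $\dot\zeta=O(r)$, and
\[
r\dot r=-\xi\cdot\nu(x)=-s_1+O(r^2)\leq Cr^2.
\]
Also $\dot\omega=O(1)$, because $|h(d(m))|\leq2r$. By \eqref{loc}, $\Lambda\dot H\leq C\Lambda r^p\leq Cr$. The derivative of $u(x)-2u(z)$ is $w(z)-w(x)+O(r)$. Therefore
\[
\dot\Phi\geq(A/2-C)(r+s_1^{\alpha'}).
\]
We have not used \eqref{zeta} here, so $C$ is independent of $A$ and $\Lambda$. Fixing $A$ large, we conclude that $s_1=0$.

So all three points lie on $\partial\Omega$. Move each along its inner normal at unit speed. Then $s_1$, $s_2$ remain zero and $\dot S=O(r^2)$. Moreover $d(m)=O(r^2)$ and $\dot r/r=-K(\tau,\tau)+o(1)$. Hence
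\[
r^{-p}\dot H\leq-pK(\tau,\tau)+p\beta+C_0\epsilon+o(1)=\frac{p\gamma}2+C_0\epsilon+o(1).
\]
By \eqref{bc} and $\Phi>0$, the derivative of $u(x)+u(y)-2u(z)$ equals
\[
\varphi_u(z,u(z))\big(u(x)+u(y)-2u(z)\big)+O(r^2)\geq\gamma\Lambda r^p\omega-Cr^2.
\]
Thus $\dot\Phi\geq\Lambda r^p\big(\gamma(1-p/2)-C_0\epsilon-o(1)\big)-Cr^2>0$, a contradiction.

\medskip
\emph{Step 2: an interior maximum is impossible.} For a unit vector $e$ consider the variation
\[
x+t\cR(x)e,\qquad y+t\cR(y)e,\qquad z+te.
\]
If $d(m)\geq\delta^2$, take $\cR=I$. Otherwise take, for $x'$ near $z$,
\[
\cR(x')=I+J+\frac{J^2}{1+\nu(z)\cdot\nu(x')},\qquad J=\nu(x')\nu(z)^T-\nu(z)\nu(x')^T.
\]
This is a rotation which depends smoothly on $x'$, takes $\nu(z)$ to $\nu(x')$, and equals $I$ at $z$. In both cases $\dot\zeta=O(r^2)$ and $\dot m=e+O(r^2)$. Write $e_\nu=e\cdot\nu$.

We shall show that
\begin{equation}\label{Hdd}
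\ddot H\leq-r^p\big(\epsilon+pB(e,e)\big),
\end{equation}
where the matrix $B$ is independent of $e$ and satisfies $F^{ij}B_{ij}\geq0$. In both cases $|\dot\xi|\leq C_0r$, so $|\dot\beta|+|\ddot\beta|\leq C_0$. Using $h''=-h'/\delta$ and $\beta\geq1/R$, we find for $d(m)<\delta_0$ that
\begin{equation}\label{odd}
\ddot\omega\leq-2\epsilon-ph'\big(\beta K(e,e)+Re_\nu^2\big)-\frac{h'e_\nu^2}{2R\delta}+C_0(h'|e_\nu|+\delta)+o(1).
\end{equation}

If $\delta^2\leq d(m)<\delta_0$, then $r$ is constant along the variation. So \eqref{odd} gives \eqref{Hdd} with $B=h'(\beta K+R\nu\otimes\nu)$, and $F^{ij}B_{ij}\geq0$ by \eqref{gam2}. If $d(m)\geq\delta_0$, then $|h|+h'+|h''|\leq C_0\delta$, and \eqref{Hdd} holds with $B=0$. In these two situations $S$ is constant for small $t$.

Now let $d(m)<\delta^2$. Then $|h'-1|\leq2\delta$, and
\[
\dot\xi/r=K(\tau,e)\nu-e_\nu K\tau+o(1),\qquad|\dot\omega|\leq C_0(\epsilon+|e_\nu|+\delta)+o(1).
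\]
With $\mu=\dot r/r$, which is bounded by $C_0$, we get
\begin{align*}
r^{-p}\ddot H&=p\,\omega\big(|\dot\xi|^2/r^2-(2-p)\mu^2\big)+2p\mu\dot\omega+\ddot\omega\\
&\leq pK(\tau,e)^2-\tfrac12(2-p)\mu^2+C_0(\epsilon|\mu|+|e_\nu|+\delta)+\ddot\omega+o(1)\\
&\leq-2\epsilon-pB(e,e)+\frac{C_0\epsilon^2}{2-p}+C_0\delta+o(1),
\end{align*}
where $B=\beta K-K\tau\otimes K\tau+R\nu\otimes\nu$. The last line uses \eqref{odd} and Young's inequality. In view of \eqref{gam2}, this proves \eqref{Hdd}.

In this last situation the choice of $\cR$ gives $\dot s_1=\dot s_2=0$. Moreover $\ddot s_1=O(r)$ and $\ddot s_2=O(r^2)$, as these are first and second differences of the smooth function $D^2d(\cR e,\cR e)$. So for small $t$,
\[
|s_1(t)|\leq|s_1|+Crt^2,\quad|s_1(t)|^{p'}\leq|s_1|^{p'}+Cr^{p'}t^2,\quad|s_2(t)|\leq|s_2|+Cr^2t^2.
\]
Since $|s_1|+|\dot r|+|\ddot r|\leq Cr$ and $|s_2|+|\dot\zeta|\leq Cr^2$, the function $S$ is touched from above at $t=0$ by a smooth function with second derivative at most $Cr^{p'}$.

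The second difference of $\cR^T\chi\cR$ is $O(r^2)$. In all situations the second derivative test therefore gives
\[
(\cR^TU\cR)(x)+(\cR^TU\cR)(y)-2U(z)\leq-\Lambda r^p(\epsilon I+pB)+Cr^{p'}I.
\]
Contract with $F^{ij}(U(z))$. By concavity and orthogonal invariance, the left side gives at least $\psi(x)+\psi(y)-2\psi(z)\geq-Cr^2$. Hence $(\epsilon\Lambda r^p-Cr^{p'})\cF\leq Cr^2$, which is false for large $\Lambda$. The claim is proved.

\medskip
\emph{Step 3: the H\"older estimate.} Taking $z=m$ in the claim, we get $u(x)+u(y)-2u(m)\leq Cr^p$ on all segments in $\ol\Omega$ of length $r\leq r_0$. Summing over dyadic scales, we obtain on such segments
\[
u(y)\leq u(x)+Du(x)\cdot(y-x)+C|y-x|^p.
\]
Let $x,x'$ satisfy $r:=|x-x'|\leq\frac14\min(r_0,\operatorname{dist}(x,\partial\Omega))$. The function
\[
E_x(y)=u(x)+Du(x)\cdot(y-x)+C(2r)^p-u(y)
\]
is nonnegative on $B_{2r}(x)$. Its mean over that ball is at most $Cr^p$, because $\Delta u\geq-C$. The same is true of $E_{x'}$ on $B_{2r}(x')$. So the mean of $|E_x-E_{x'}|$ over $B_r(x)$ is at most $Cr^p$. But $E_x-E_{x'}$ is affine with gradient $Du(x)-Du(x')$, and therefore $|Du(x)-Du(x')|\leq Cr^\alpha$.

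Finally, join any two nearby points of $\ol\Omega$ by moving each inward through a fixed multiple of their distance and connecting the endpoints. Summing the last inequality over geometrically spaced steps along this path gives the global estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Start from $\alpha_0=0$ and put $\alpha_{j+1}=(1+2\alpha_j)/3$. Then $\alpha_{j+1}<(1+\alpha_j)/2$ and $\alpha_j\to1$. Lemmas~\ref{stepA} and~\ref{stepB} give, by induction,
\begin{equation}\label{wal}
|w|\leq C_\alpha d^\alpha\quad\text{in the collar, for every }\alpha\in(0,1).
\end{equation}
We may take $C_\alpha\geq1$.

Let $M_2=2+\max|U|$. By \eqref{poly}, $F^{ij}\nu_i\nu_j\geq M_2^{-q}\cF$ in the collar, and by \eqref{basic2}, $|Lw|\leq CM_2\cF$. Choose $\alpha$ with $(q+1)(1-\alpha)=\frac12$, and put $t=c_1M_2^{-q-1}$. In $\{0\leq d\leq t\}$ let
\[
\Psi=C_\alpha t^\alpha\big(2d/t-d^2/t^2\big).
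\]
For a small controlled constant $c_1$ we have
\[
L\Psi\leq C_\alpha t^\alpha\big(Ct^{-1}-2M_2^{-q}t^{-2}\big)\cF\leq-c_1^{-1}M_2\cF\leq-|Lw|.
\]
By \eqref{wal} and the maximum principle, $|w|\leq\Psi$ in this layer. Consequently
\begin{equation}\label{nn}
|U(\nu,\nu)|\leq C+2C_\alpha t^{\alpha-1}\leq CM_2^{1/2}\quad\text{on }\partial\Omega.
\end{equation}
(For $\sigma_k$, a different passage from $C^{1,\alpha}$ to $C^2$ bounds is given in \cite[Proposition 3.1]{Ly}.)

We finish with the reduction of \cite{LTU}. Maximize $W(\xi,\xi)+|Du|^2+C_1|x|^2$ over $x\in\ol\Omega$ and $|\xi|=1$. For constant $\xi$, concavity gives $L(U(\xi,\xi))\geq-C\cF$. By \eqref{basic2}, the maximum is therefore attained on $\partial\Omega$ when $C_1$ is large. By \eqref{block} we may assume that $\xi$ is either $\nu$ or an eigenvector of the tangential block of $U$. In the second case, the sign of the normal derivative together with \eqref{mixed} and \eqref{third} gives
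\[
\big(\varphi_u+2K(\xi,\xi)\big)U(\xi,\xi)\leq C(1+|U(\nu,\nu)|).
\]
The coefficient on the left is at least $2/R$ by \eqref{gam2}. In both cases, \eqref{nn} and $\tr U>0$ yield $M_2\leq CM_2^{1/2}$. Thus $M_2\leq C$, and the continuity method completes the proof.
\end{proof}

\end{document}
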